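# Extensions of inertial blocks: a Sylow criterion and the case of principal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $b$ be a $G$-stable inertial block of a normal subgroup $H$ of a finite group $G$. We show that $\mathcal OGb$ is graded basic Morita equivalent to its local counterpart if and only if the block over a Sylow $p$-subgroup of $G/H$ is basic Morita equivalent to a block of a $p$-solvable group. We verify this under a local hypothesis that covers both extensions of nilpotent blocks and $p'$-extensions of inertial blocks, answering a question of Coconeţ, Marcus and Todea. We also verify it for every extension of an inertial principal block.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, and $\mathcal O$ a complete discrete valuation ring of characteristic $0$ with residue field $k$. Let $H\trianglelefteq G$ be finite groups and $b$ a $G$-stable block of $H$. Choose a $p$-subgroup $P\le G$ maximal with $\operatorname{Br}_P(b)\ne0$. Then $Q=P\cap H$ is a defect group of $b$, and $\Gamma=P/Q$ is a Sylow $p$-subgroup of $G/H$.

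Let $(Q,e)$ be the $P$-stable maximal Brauer pair chosen in §2, and put
$$N=N_G(Q,e),\qquad E=N_H(Q,e)/QC_H(Q).$$
Let $b'$ be the Brauer correspondent of $b$ in $N_H(Q)$. As in [CMT], these data determine an extension $L$ of $Q$ by $N/QC_H(Q)$ with Sylow subgroup $P$, and a twisted group algebra $\mathcal O_\alpha L$.

A Morita equivalence between blocks is *basic* if its bimodule has an endopermutation source. The block $b$ is *inertial* if it is basic Morita equivalent to $b'$. Two block extensions with $G/H=G'/H'$ are *graded basic Morita equivalent* [CM] if some module for $G\times_{G/H}G'$ with endopermutation source restricts on $H\times H'$ to a Morita bimodule between the two blocks. Inducing this module to $G\times G'$ gives a graded Morita equivalence [Ma, 5.1.2].

### Previous results

A graded basic Morita equivalence between $\mathcal OGb$ and $\mathcal O_\alpha L$, or equivalently $\mathcal ON_G(Q)b'$, was known in the following cases.

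1. The block $b$ is nilpotent: Külshammer–Puig [KP]; see also [PZ] and [CMT, Theorem 1.1(b)].
2. The block $b$ is inertial and $G/H$ is a $p'$-group: Zhou [Z1]; see also [CMT, Theorem 1.1(c)].
3. The group $P$ is abelian and $b$ is inertial as a block of $HP$: Zhang–Zhou [ZZ1, Theorem 1.3].

Coconeţ, Marcus and Todea ask in [CMT] whether (1) and (2) have a common generalization. Result (3), from 2026, is the strongest general result I know of, and it does not contain (1). Equivalences not required to be basic are constructed in [Z2] for a special class of inertial blocks with $P$ abelian, and in [ZZ2] for certain blocks of quasisimple groups.

### New results

**Theorem 1.** *Suppose that $b$ is inertial. The following are equivalent.*

(a) *$\mathcal OGb$ is graded basic Morita equivalent to $\mathcal O_\alpha L$.*

(b) *$\mathcal OGb$ is graded basic Morita equivalent to $\mathcal ON_G(Q)b'$.*

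(c) *The block $kHPb$ is basic Morita equivalent to a block of some $p$-solvable group.*

Condition (c) involves no grading and no compatibility with $G$.

**Theorem 2.** *Suppose that $b$ is inertial. The conditions of Theorem 1 hold in each of the following cases.*

(i) *The block $b$ is inertial as a block of $HP$.*

(ii) *$C_E(u)=1$ for every $u\in P\setminus Q$.*

(iii) *The block $b$ is the principal block of $H$.*

Part (i) removes the hypothesis that $P$ is abelian from the theorem of Zhang and Zhou. Part (ii) is a common generalization of (1), where $E=1$, and (2), where $P=Q$. Part (iii) settles the problem for principal blocks, with no hypothesis on $G$ or $P$; its proof uses the classification of finite simple groups. In (ii) and (iii) the block of $HP$ need not be inertial. An example is $\mathrm{PSL}_2(q)\trianglelefteq\mathrm{PGL}_2(q)$ with $p=2$ and $q\equiv3\pmod 8$.

The other hypothesis of Zhang and Zhou can also be removed, with a weaker conclusion.

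**Theorem 3.** *If $b$ is inertial and $P$ is abelian, then $kGb$ is $G/H$-graded Morita equivalent to $k_\alpha L$ and to $kN_G(Q)b'$, by equivalences that are basic on the identity components.*

I do not know whether (c) holds for every non-principal inertial block.

As in [CMT], we extend a Morita bimodule using Clifford theory. The new ingredient is a class of modules on which taking coinvariants is a full functor (Lemma 3.3). Within this class, extensions over $p$-subgroups are unique, so they are automatically stable under fusion. The use of fullness to lift idempotents is modelled on the proof of Puig's theorem on nilpotent blocks in [Li, §8.11].

## 2. Notation and quoted results

From now on $b$ is inertial. We work over $k$ unless stated otherwise, and put $B=kHb$. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $c_x$ for conjugation by $x$.

### Basic equivalences

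We use two theorems of Puig [P99, §7]; see also [Hu] and [Li, 9.11.2].

**(P1)** A Morita bimodule between blocks has an endopermutation source if and only if its vertices meet both direct factors trivially.

**(P2)** Suppose this holds for blocks of $G_1$ and $G_2$ with source idempotents $i_1,i_2$. Then the defect groups can be identified with one group $R$ so that the fusion systems agree and the bimodule is a summand of $kG_1i_1\otimes_{kR}(U\otimes i_2kG_2)$. Here $U$ is a fusion-stable endopermutation module, and is a source for the vertex $\Delta R$.

By restricting to a Sylow subgroup of $G/H$, one sees that (P1) also characterizes graded basic equivalences. Hence these can be inverted, composed, and restricted to subgroups of $G/H$. They induce basic equivalences between corresponding blocks.

### Local data

The following facts are from [KP]. Fix a primitive idempotent $i\in B^P$ with $\operatorname{Br}_P(i)\neq0$. For $R\le P$, let $e_R$ be the unique block of $kC_H(R)$ with $\operatorname{Br}_R(i)e_R\neq0$. Put $e=e_Q$.

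The letter $T$ always denotes a subgroup with $Q\le T\le P$. Such a $T$ is a defect group of the block $kHTb$. The primitive idempotents $i'\in B^T$ with $\operatorname{Br}_T(i')e_T\ne0$ are all conjugate, and are source idempotents of $kHTb$. For $T=Q$, fix one such idempotent $j$ with $ij=j=ji$.

The theorems [KP, 1.8 and 1.12], applied to the block $e$ of $QC_H(Q)\trianglelefteq N$, give the following; see also [CMT, Corollary 7.7].

**(L1)** $P$ is a Sylow subgroup of $L$, $Q\trianglelefteq L$, and $L/Q\cong N/QC_H(Q)$ compatibly with $P$.

**(L2)** The pairs $(c_x|_T,\,xQC_H(Q))$, for $x\in N$ with ${}^xT\le P$ and ${}^xe_T=e_{{}^xT}$, are exactly the pairs $(c_y|_T,\,yQ)$ for $y\in L$ with ${}^yT\le P$.

**(L3)** $\mathcal ONe$ and $\mathcal O_\alpha L$ are $L/Q$-graded basic Morita equivalent.

Together with the graded Fong–Reynolds equivalence [CMT, Proposition 4.3], (L3) shows that (a) and (b) of Theorem 1 are equivalent.

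Since $G=HN$, there is a surjection $L\to G/H$. Let $L_0$ be its kernel and put $L_T=L_0T$. Then $L_0/Q=E$ is a $p'$-group, and $C_{L_0}(Q)\le Q$ by (L2). Thus $L_P$ is $p$-solvable and $O_{p'}(L_P)=1$.

We realize $k_\alpha L$ as a direct factor of $k\hat L$, where $\hat L$ is a central extension of $L$ by a finite $p'$-group. Hats denote preimages, and we regard $P$ as a subgroup of $\hat L$. Put $C=k_\alpha L_0$.

### Inertial blocks

By [P11, 2.16], there is an indecomposable endopermutation $kQ$-module $V$ with vertex $Q$ such that
$$jBj\cong\operatorname{End}_k(V)\otimes C\tag{2.1}$$
as interior $Q$-algebras. The fusion system of $b$ is that of $L_0$. Being inertial is invariant under basic Morita equivalence. A block covered by an inertial block is inertial [P11, Theorem 3.13].

### Models

Suppose two finite groups have the same Sylow $p$-subgroup and the same fusion system, and in each the subgroup $O_p$ contains its centralizer. Then they are isomorphic by a map that is the identity on the Sylow subgroup [AKO, III.5.10]. We call this *uniqueness of models*. The condition on $O_p$ holds in $p$-solvable groups with $O_{p'}=1$.

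### Multiplicity modules

Let $X$ be an indecomposable module for a finite group $A$, with vertex $R$ and source $U$. Its multiplicity module is
$$\mu(X)=\operatorname{Hom}_R(U,X)/\{\text{maps that are not split injective}\}.$$
It is an indecomposable projective module for a twisted group algebra of $N_A(R,U)/R$, and the triple $(R,U,\mu(X))$ determines $X$ [Th, §26].

Suppose $U$ is an endopermutation module. Dade's splitting theorem [D], [P86] says that the twist is trivial. That is, there are $s_n\in\mathrm{GL}(U)$, for $n\in N_A(R,U)$, with the following properties: $s_n$ induces $c_n$ on the action of $R$; $s_u=u$ for $u\in R$; and $n\mapsto s_n$ is multiplicative modulo $1+J(\operatorname{End}_R(U))$. The action on $\mu(X)$ is then $n\cdot f=nfs_n^{-1}$.

## 3. Fusion and adapted modules

**Lemma 3.1.** *Let $R\le P$ and $x\in HP$ satisfy ${}^xR\le P$ and ${}^xe_R=e_{{}^xR}$. Then some $y\in L_P$ has the same image as $x$ in $\Gamma$ and satisfies $c_y|_R=c_x|_R$. Moreover, the fusion system $\mathcal F$ of $kHPb$ equals $\mathcal F_P(L_P)$.*

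*Proof.* The morphisms of $\mathcal F$ are the maps $c_x|_R$ with $x$ as in the statement. We first show that every $\mathcal F$-centric radical subgroup $R$ contains $Q$.

Let $A\trianglelefteq\operatorname{Aut}_{\mathcal F}(R)$ be the group induced by $N_H(R,e_R)$. It acts trivially on $R/(R\cap Q)$, so the kernel of its action on $R\cap Q$ is a $p$-group. It acts on $R\cap Q$ through $\operatorname{Aut}_{L_0}(R\cap Q)$, which has a normal Sylow $p$-subgroup. Thus $A$ has a normal Sylow $p$-subgroup, and this lies in $O_p(\operatorname{Aut}_{\mathcal F}(R))=\operatorname{Inn}(R)$. It follows that $N_Q(R)\le RC_P(R)=R$. Hence $N_{QR}(R)=R$, and $Q\le R$.

For such $R$ we have $N_{HP}(R,e_R)\le N$. By Alperin's fusion theorem and (L2), $\mathcal F=\mathcal F_P(L_P)$, and every morphism of $\mathcal F$ is induced by *some* $x$ that satisfies both the hypothesis and the conclusion.

Composing with such elements, we may assume that $R$ is fully centralized and that $x$ lies in the stabilizer $I$ of $e_R$ in $C_{HP}(R)$. Then $C_P(R)$ is a defect group of the block $kIe_R$. Since $I/C_H(R)$ is a $p$-group, $I=C_H(R)C_P(R)$. Write $x=hu$ accordingly, and take $y=u$. ∎

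The $p$-group $\Pi=\{(u,v)\in P\times P:uQ=vQ\}$ acts on $iBi$ and on $\hat L_0$ by $a\mapsto uav^{-1}$.

**Lemma 3.2.** *There are a $\Pi$-stable basis $\Omega$ of $iBi$ and a $\Pi$-equivariant map $\Omega\to\hat L_0$, $\omega\mapsto y_\omega$.*

*Proof.* As a summand of $kH$, the module $iBi$ has a $\Pi$-stable basis $\Omega$. The Brauer quotient of $iBi$ at the stabilizer of $\omega\in\Omega$ is nonzero. So this stabilizer has the form $\{({}^hv,v):v\in R\}$, with $h\in H$ and $\operatorname{Br}_{{}^hR}(i)\,h\operatorname{Br}_R(i)\ne0$. In particular ${}^he_R=e_{{}^hR}$.

By Lemma 3.1, some element of $L_0$ induces $c_h$ on $R$. So does any lift of it to $\hat L_0$, because the kernel is a central $p'$-group. This lift is fixed by the stabilizer of $\omega$. We can therefore define the map orbit by orbit. ∎

Put
$$K=G\times_{G/H}\hat L,\qquad K_T=(H\times\hat L_0)\Delta T.$$
Thus $K_Q=H\times\hat L_0$, and $(B,C)$-bimodules are $kK_Q$-modules. For a $kT$-module $U$, put
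$$I_T(U)=kK_T\,i\otimes_{k\Delta T}U,$$
where $i\in k[H\times1]$. Call a $kK_T$-module *adapted* if it is a summand of some $I_T(U)$. Adapted modules are relatively $\Delta T$-projective.

We have $I_T(U)=kK_Q\,i\otimes_{k\Delta Q}U$. So adapted modules remain adapted on restriction to $K_{T'}$, for $Q\le T'\le T$. For a $k\hat L_T$-module $S$, inflated to $K_T$, we have $I_T(U)\otimes S\cong I_T(U\otimes S)$. So tensoring with $S$ also preserves adapted modules.

Write $\overline X$ for the coinvariants of a $kK_T$-module $X$ under $1\times\hat L_0$. This is a $kHT$-module, and $\overline{I_T(U)}=kHTi\otimes_{kT}U$.

**Lemma 3.3.** *The functor $X\mapsto\overline X$ is full on adapted $kK_T$-modules. In particular, indecomposable adapted modules with isomorphic nonzero coinvariants are isomorphic.*

*Proof.* We have $\operatorname{Hom}_{K_T}(I_T(U'),X)=\operatorname{Hom}_{\Delta T}(U',iX)$. It therefore suffices to split the surjection
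$$iI_T(U)=(iBi\otimes k\hat L_0)\otimes_{k\Delta Q}U\longrightarrow iBi\otimes_{kQ}U=i\,\overline{I_T(U)}$$
over $\Delta T$. A section is given by
$$\omega\otimes u\longmapsto(\omega\otimes y_\omega)\otimes u.$$
It is well defined because $y_{\omega v}=y_\omega v$ for $v\in Q$. It is $\Delta T$-linear because $y_{t\omega t^{-1}}=ty_\omega t^{-1}$ for $t\in T$.

For the last assertion, lift a pair of mutually inverse isomorphisms. The composites of the lifts are not nilpotent, so they are invertible. ∎

**Lemma 3.4.** *Let $M$ be a Morita bimodule between $B$ and a direct factor $C'=k_\beta L_0$ of $k\hat L_0$. As $S$ runs through the simple $k\hat L_0$-modules, the modules $M\otimes S$ are indecomposable and pairwise non-isomorphic.*

*Proof.* The algebra $C'^Q$ is local. Indeed, $C_{L_0}(Q)=Z(Q)$, and the sums over nontrivial $Q$-conjugation orbits lie in the nilpotent ideal $J(kQ)C'$. Since $Q$ acts trivially on simple modules $S,S'$,
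$$\operatorname{Hom}_{K_Q}(M\otimes S,M\otimes S')=\big((C'^Q)^{\rm op}\otimes\operatorname{Hom}_k(S,S')\big)^{\hat L_0}.$$
Reduction modulo $J(C'^Q)$ maps this space to $\operatorname{Hom}_{\hat L_0}(S,S')$. It respects identities and composition, and has nilpotent kernel when $S=S'$. Both assertions follow. ∎

Simple $k\hat L_0$-modules are modules for the $p'$-group $\hat L_0/Q$. So they have dimension prime to $p$, and their tensor products are semisimple. The squares of the dimensions of the simple $C$-modules add up to $|E|$. Hence some simple $C$-module $S_0$ is $P$-stable. We fix an extension of $S_0$ to $\hat L_P$. Here and below we use that a stable simple module of a normal subgroup of $p$-power index extends, uniquely up to isomorphism.

**Lemma 3.5.** *Let $M$ be an adapted Morita $(B,C)$-bimodule.*

1. *Up to isomorphism, $M$ has at most one adapted extension to $K_T$.*
2. *Let $X$ be such an extension, and let $g=(x,y)\in K$, where $x$ and $y$ correspond under* (L2) *for $T$. Then ${}^gX$ is an adapted $kK_{{}^xT}$-module.*

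*Proof.* (1) Let $X_1,X_2$ be adapted extensions. The modules $X_1\otimes S_0$ and $X_2\otimes S_0$ are adapted, and are indecomposable by Lemma 3.4. Their coinvariants both extend the simple $B$-module $M\otimes_CS_0$ to $HT$, so they are isomorphic. By Lemma 3.3, $X_1\otimes S_0\cong X_2\otimes S_0$.

Write $S_0\otimes S_0^*=k\oplus S'$, where $S'|_{\hat L_0}$ has no trivial constituent. Then $X_1\mid X_2\oplus(X_2\otimes S')$. By Lemma 3.4, $M$ is not a summand of $M\otimes S'$. Hence $X_1\cong X_2$.

(2) Since $X|_{K_Q}$ is indecomposable, a vertex of $X$ covers $K_T/K_Q$, by Green's indecomposability theorem. Since $M$ has vertices of order $|Q|$, the vertices of $X$ have order at least $|T|$.

Now $X\mid kK_Ti_1\otimes_{k\Delta T}U$ for some $U$ and some primitive idempotent $i_1\in iB^Ti$. If $\operatorname{Br}_T(i_1)=0$, then $i_1$ is a sum of relative traces from proper subgroups of $T$, and $X$ has a vertex of smaller order. Hence $\operatorname{Br}_T(i_1)e_T\ne0$. As ${}^xe_T=e_{{}^xT}$, the idempotent ${}^xi_1$ is conjugate in $B^{{}^xT}$ to a summand of $i$. Since ${}^g\Delta T=\Delta({}^xT)$, the claim follows. ∎

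## 4. Proof of Theorem 1

Let $M$ be a $K$-stable Morita $(B,C)$-bimodule. Then $\operatorname{Aut}_{K_Q}(M)=Z(B)^\times$ is abelian. By Clifford theory, the obstruction to extending $M$ to $K$ is a class in $H^2(G/H,Z(B)^\times)$. If it vanishes, the isomorphism classes of extensions form a torsor under $H^1(G/H,Z(B)^\times)$. The same holds over subgroups of $G/H$.

**Proposition 4.1.** *There is a $K$-stable adapted Morita $(B,C)$-bimodule $M$ whose obstruction lies in $H^2(G/H,1+J(Z(B)))$. It satisfies $jM\cong V\otimes C$ as $(kQ,C)$-bimodules.*

*Proof.* Using (2.1), start with the Morita bimodule $M=Bj\otimes_{jBj}(V\otimes C)$. Since $j$ is a source idempotent, $B\mid Bj\otimes_{kQ}jB$. Therefore
$$M\mid Bj\otimes_{kQ}(V\otimes C)\mid I_Q(V).$$
So $M$ is adapted, with vertex $\Delta Q$ and source $V$.

For every simple $B$-module $W$, the $kQ$-module $jW$ is a direct sum of copies of $V$. The group $N$ permutes the simple $B$-modules and fixes the conjugacy class of $j$. Hence $V$ is $N$-stable.

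Put $\mathcal N=N_K(\Delta Q)$ and $\mathcal N_0=\mathcal N\cap K_Q$. By (L2) for $T=Q$, the projection $\mathcal N\to\hat L$ is onto with kernel $C_H(Q)\times1$, and $\mathcal N\le N\times_{L/Q}\hat L$. In particular $K=K_Q\mathcal N$. Choose operators $s_n$ on $V$, for all $n\in\mathcal N$, as in Dade's theorem.

Let $D$ be the simple $kC_H(Q)e$-module. Take the coinvariants under $1\times Q$ of the module that gives (L3) over $k$. This yields an extension $\tilde D$ of $D$ to $\mathcal N$. The kernel of $\hat L\to L$ acts on $\tilde D$ by the same scalars as on $M$.

Consider the $\mathcal N_0$-module $e\mu(M)/J(kZ(Q))e\mu(M)$, where $kC_H(Q)$ acts through the first factor. On $C_H(Q)$ it is a direct sum of copies of $D$. Moreover
$$\operatorname{Br}_Q(j)\mu(M)=\mu(V\otimes C)\cong kZ(Q)$$
as $kZ(Q)$-modules, since $Z(Q)$ is the set of $Q$-fixed points of $L_0$. So there is exactly one copy. Thus the simple head of $\mu(M)$ is an extension of $D$ to $\mathcal N_0$.

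This extension differs from $\tilde D|_{\mathcal N_0}$ by a linear character of $\mathcal N_0/C_H(Q)\cong\hat L_0$ that factors through $L_0$. After tensoring $M$ with a linear character of $L_0$, we may assume that the head of $\mu(M)$ is $\tilde D|_{\mathcal N_0}$. This preserves the properties of $M$ established so far.

The head of the projective module $\mu(M)$ is now $\mathcal N$-stable, so $\mu(M)$ is $\mathcal N$-stable. Hence $M$ is $K$-stable.

Choose representatives $n\in\mathcal N$ of $K/K_Q$, and operators $\rho(n)\in\mathrm{GL}(M)$ inducing $c_n$ on the action of $K_Q$. By Schur's lemma, $f\mapsto\rho(n)fs_n^{-1}$ induces on the head $\tilde D$ a scalar multiple of the action of $n$. Rescale $\rho(n)$ so that this scalar is $1$. The resulting factor set takes values in $Z(B)^\times$ and acts trivially on $\tilde D$. So its values lie in $1+J(Z(B))$. ∎

Fix this $M$. The abelian group $1+J(Z(B))$ has $p$-power exponent, so restriction from $G/H$ to $\Gamma$ is injective on its cohomology. Consequently:
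$$\text{if } M \text{ extends to } K_P,\text{ then } M \text{ extends to } K.\tag{4.1}$$

**Proposition 4.2.** *If $M$ has an adapted extension $X$ to $K_P$, then Theorem 1*(a) *holds.*

*Proof.* By (4.1), $M$ has an extension $\hat M$ to $K$. Let $z\in H^1(\Gamma,Z(B)^\times)$ be the difference between $X$ and $\hat M|_{K_P}$. We show that $z$ is a stable class.

Let $\gamma\in G/H$. Define $T$ and $T'$ by $T/Q=\Gamma\cap\gamma^{-1}\Gamma\gamma$ and $T'/Q={}^\gamma(T/Q)$. If $y\in\hat L$ lifts $\gamma$, then ${}^yT$ is a Sylow subgroup of $\hat L_{T'}$. So we may choose $y$ with ${}^yT=T'$. Choose $x$ corresponding to $y$ under (L2), and put $g=(x,y)$. Since ${}^gM\cong M$, Lemma 3.5 gives
$${}^g(X|_{K_T})\cong X|_{K_{T'}}.$$
The same isomorphism holds for $\hat M$, because $\hat M$ is a $K$-module. Hence $z$ is stable.

By the stable elements theorem, $z$ is the restriction of a class on $G/H$. Twisting $\hat M$ by that class, we may assume $\hat M|_{K_P}\cong X$.

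The module $X$ induces a Morita equivalence between $kHPb$ and $k_\alpha L_P$, and is relatively $\Delta P$-projective. By (P1) and (P2), it has vertex $\Delta P$ and an $\mathcal F_P(L_P)$-stable endopermutation source. All conjugation in $K_P$ between subgroups of $\Delta P$ is induced by $L_P$. The Mackey formula therefore shows that $\operatorname{End}_k(X)$ is a $p$-permutation module. As $|K:K_P|$ is prime to $p$, so is $\operatorname{End}_k(\hat M)$.

By [LT], such a module $\hat M$ lifts to an $\mathcal OK$-lattice whose endomorphism algebra is again a $p$-permutation module. This lattice has an endopermutation source. Its restriction to $K_Q$ lifts $M$, so it is projective on both sides, and it is a Morita bimodule by Nakayama's lemma. ∎

**Proposition 4.3.** *If Theorem 1*(c) *holds, then $M$ has an adapted extension to $K_P$.*

*Proof.* Every block of a $p$-solvable group is basic Morita equivalent to some $k_\beta L'$, with $L'$ $p$-solvable and $O_{p'}(L')=1$ [Li, §10.6]. The block $k_\beta L'$ is its own source algebra, and its fusion system is that of $L'$.

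By (P2), Lemma 3.1 and uniqueness of models, we may take $L'=L_P$, with a Morita bimodule
$$Y\mid kHPi\otimes_{kP}(U\otimes k_\beta L_P)$$
for some $kP$-module $U$. Temporarily enlarge $\hat L_P$ to a central $p'$-extension of $L_P$ that realizes both $\alpha$ and $\beta$. Lemmas 3.2–3.4 remain valid.

Then $Y$ is a summand of the module induced from $I_P(U)$ to $HP\times\hat L_P$. The subgroup $K_P$ is subnormal of $p$-power index. By Green's theorem, $Y$ is induced from an indecomposable summand $X$ of $I_P(U)$. So $Y$ is a $\Gamma$-graded Morita bimodule with identity component $X$. Hence $M'=X|_{K_Q}$ is an adapted Morita $(B,k_\beta L_0)$-bimodule [Ma, §5.1].

Choose simple modules $S$ of $C$ and $S'$ of $k_\beta L_0$ that correspond, under $M$ and $M'$, to the same simple $B$-module. By Lemmas 3.3 and 3.4, $M\otimes S\cong M'\otimes S'$. Therefore $M'\mid M\otimes S\otimes S'^*$, and so $M'\cong M\otimes\lambda$ for a simple $k\hat L_0$-module $\lambda$. By symmetry $\dim M=\dim M'$, so $\lambda$ is one-dimensional.

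Both $M$ and $M'$ are $K_P$-stable. By Lemma 3.4, $\lambda$ is $P$-stable, so it extends to $\hat L_P$. Then $X\otimes\lambda^{-1}$ is an adapted extension of $M$. The added central subgroup acts trivially on it, so it is also adapted for the original group $K_P$. ∎

Propositions 4.2 and 4.3 prove that (c) implies (a). Conversely, restricting (a) to $\Gamma$ and reducing to $k$ gives (c), because $\hat L_P$ is $p$-solvable. The equivalence of (a) and (b) was noted in §2. This proves **Theorem 1**.

By (2.1), every inertial block is basic Morita equivalent to a block of a $p$-solvable group. Applying this to $kHPb$ proves **Theorem 2(i)**.

## 5. Proof of Theorem 2(ii)

The first two lemmas do not use hypothesis (ii).

**Lemma 5.1.** *Let a finite group $\Gamma$ act on a finite-dimensional $k$-algebra $A$, with $A^\Gamma$ local. If some simple $A$-module has trivial stabilizer, then $\Gamma$ is transitive on the simple $A$-modules.*

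*Proof.* Let $a\in A$ lift the identity of the corresponding simple factor of $A/J(A)$. Modulo $J(A)$, the element $\operatorname{Tr}_1^\Gamma(a)$ is the sum of the identities of the factors in that orbit. So it is not nilpotent. As $A^\Gamma$ is local, it is invertible, and the orbit contains every factor. ∎

**Lemma 5.2.** *Let $M_1$ be an adapted Morita $(B,C)$-bimodule and $S$ a simple $C$-module. Suppose $W=M_1\otimes_CS$ extends to a $kHP$-module $\tilde W$. Then $I_P(i\tilde W)$ has an indecomposable summand $X$ with*
$$X|_{K_Q}\cong(M_1\otimes S)\oplus X',\qquad\overline{X'}=0.$$

*Proof.* Since $i$ is a source idempotent of $kHPb$,
$$\tilde W\mid kHPi\otimes_{kP}i\tilde W=\overline{I_P(i\tilde W)}.$$
By Lemma 3.3 we can lift the corresponding primitive idempotent. This gives an indecomposable summand $X$ with $\overline X\cong\tilde W$. Since $W$ is simple, exactly one indecomposable summand of $X|_{K_Q}$ has nonzero coinvariants. By Lemmas 3.3 and 3.4, that summand is $M_1\otimes S$. ∎

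Now assume (ii). Every element of $L_P/Q=E\rtimes\Gamma$ outside $E$ is then conjugate to a nontrivial element of $\Gamma$. So it is a $p$-element with no nontrivial fixed point in $E$. If it normalizes a subgroup of $E$, it fixes no nontrivial conjugacy class of that subgroup. Brauer's permutation lemma gives:

**(5.1)** An element of $L_P\setminus L_0$ fixes no nontrivial irreducible character of a subgroup of $E$ that it normalizes.

Apply Lemma 5.2 to $M$ and $S_0$; the module $M\otimes_CS_0$ is $P$-stable, so it extends. The kernel of $\hat L\to L$ acts trivially on the resulting module $X$, so we omit hats while studying $X$.

*Claim: no indecomposable summand $Y$ of $X'$ is stable under an element $g\in K_P\setminus K_Q$.*

Suppose otherwise. Let $\Delta R$ be a vertex of $Y$, with $R\le Q$, and let $U$ be a source. Multiplying $g$ by an element of $K_Q$, we may assume that $g$ stabilizes $(\Delta R,U)$.

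The group $A=1\times C_{L_0}(R)$ is normal in $N_{K_P}(\Delta R,U)$ and meets $\Delta R$ trivially. It acts on $\mu(Y)$ by composition of maps, and $\mu(Y)$ is a projective $kA$-module. By Clifford's theorem, the simple $kA$-submodules of the head of $\mu(Y)$ form one orbit under $N_{K_Q}(\Delta R,U)$. The element $g$ preserves this orbit. Adjusting $g$ again, we may assume that it fixes one member.

That member is a simple module for $C_{L_0}(R)Q/Q\le E$, so it is trivial by (5.1). Thus the projective $kA$-module $\mu(Y)$ has a trivial quotient, and $\sigma_A=\sum_{a\in A}a$ acts nontrivially on it. This means that there are $\Delta R$-maps $f:U\to Y$ and $f':Y\to U$ with $f'\sigma_Af$ invertible.

Let $\sigma$ be the sum of the elements of $1\times L_0$. Then $\sigma-\sigma_A$ is a sum of relative traces from proper subgroups of $\Delta R$. As $U$ has vertex $\Delta R$, the map $f'(\sigma-\sigma_A)f$ lies in the radical of $\operatorname{End}_{\Delta R}(U)$. So $f'\sigma f$ is invertible, and $\sigma Y\ne0$. But multiplication by $\sigma$ factors through $\overline Y=0$. This contradiction proves the claim.

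Apply Lemma 5.1 to $\operatorname{End}_{K_Q}(X)$. Its simple modules correspond to the isomorphism classes of indecomposable summands of $X|_{K_Q}$. The summand $M\otimes S_0$ is $\Gamma$-stable, while any summand of $X'$ has trivial stabilizer. Hence $X'=0$.

The module $X\otimes S_0^*$ is adapted. Its restriction to $K_Q$ is the direct sum of one copy of $M$ and of modules $M\otimes\psi$, with $\psi$ a nontrivial simple $kE$-module. By (5.1) and Lemma 3.4, each such $M\otimes\psi$ has trivial stabilizer in $\Gamma$. Take the indecomposable summand of $X\otimes S_0^*$ whose restriction contains $M$. By Lemma 5.1, its restriction is exactly $M$.

So $M$ has an adapted extension to $K_P$, and Proposition 4.2 proves **Theorem 2(ii)**. ∎

## 6. Proof of Theorem 2(iii)

Let $b$ be the principal block. Then $P$ is a Sylow subgroup of $G$, and we may take for $i$ any primitive idempotent of $(kH)^P$ with augmentation $1$. The module $D$ is trivial, so $\alpha$ is trivial and we take $\hat L=L$.

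Since $j$ acts as $1$ on the trivial module, $V=k$ in (2.1). Hence $jBj\cong kL_0$, and the trivial $B$-module corresponds to a one-dimensional module. Twisting the isomorphism by a linear character, we make the trivial modules correspond. Then $M_1=Bj$ is an adapted Morita bimodule with $\overline{M_1}=k$.

**Lemma 6.1.** *If $i$ is primitive in $(kH)^Q$, then Theorem 1*(c) *holds.*

*Proof.* Here $i=j$, so
$$I_Q(k)=\operatorname{Ind}_{H\times Q}^{K_Q}(Bj)\cong M_1\otimes kE.$$
By Lemma 3.4, the indecomposable summands of this module have the form $M_1\otimes\psi$ with $\psi$ simple. They all have nonzero coinvariants. So $X'=0$ in Lemma 5.2 for $S=k$, and $X$ is an adapted extension of $M_1$. By (P1), it gives a basic Morita equivalence between $kHPb$ and $kL_P$. ∎

**Proposition 6.2.** *Let $H$ be quasisimple of order divisible by $p$, with $Z=Z(H)$ a $p$-group and with inertial principal block $B$. Let $\Sigma$ be a $p$-group of automorphisms of $H$ normalizing a Sylow $p$-subgroup $Q$. Then $\Sigma$ fixes a primitive idempotent of $(kH)^Q$ with augmentation $1$.*

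*Proof.* We may assume that $\Sigma$ is a Sylow subgroup of $\operatorname{Aut}(H)$, and we may replace $(Q,\Sigma)$ by a conjugate pair. Put $\Gamma=\Sigma/(Q/Z)$. If $\Gamma=1$ there is nothing to prove, so assume that $p$ divides $|\operatorname{Out}(H/Z)|$.

Let $i\in B^\Sigma$ be primitive with augmentation $1$, and let $j\in iB^Qi$ be primitive with augmentation $1$. Suppose for a contradiction that there is a primitive idempotent $j'\in iB^Qi$ orthogonal to $j$. We use three observations.

**(O1)** If $R\le Q$ and $C_H(R)$ is $p$-nilpotent, then $\operatorname{Br}_R(j')=0$. Indeed, it is an idempotent of augmentation $0$ in the principal block of $kC_H(R)$, which is a local algebra.

**(O2)** If $A\le H$ is a $\Sigma$-stable $p'$-subgroup, we may choose $i$ to be a summand of $\varepsilon_A=|A|^{-1}\sum_{a\in A}a$. This is because all choices of $i$ are conjugate in $B^\Sigma$.

**(O3)** Since $jBj\cong kL_0$, every simple $B$-module $W$ has vertex $Q$ and trivial source. So it lifts to a lattice for $H/Z$. By the Green correspondence and counting, $W\mapsto W(Q)$ is a $\Gamma$-equivariant bijection onto the simple $kE$-modules. Moreover $\dim jW=\dim W(Q)\equiv\dim W\pmod p$, so $p\nmid\dim W$.

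The Sylow normalizer controls $p$-fusion in $H/Z$. By [A, Theorem 15.6] (see also [FF]), a simple group with this property satisfies one of the following:

- its Sylow $p$-subgroups are abelian;
- it has Lie rank one in characteristic $p$;
- $p$ is odd and the group is sporadic;
- $p=3$ and the group is $G_2(q)$, with $3\nmid q$ and $q\not\equiv\pm1\pmod9$.

In the last two cases $p$ does not divide the order of the outer automorphism group. For $p=2$, the simple groups with abelian Sylow subgroups are $\mathrm{PSL}_2(2^n)$, $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, $J_1$ and ${}^2G_2(q)$. The last two have outer automorphism groups of odd order, as do the Suzuki groups.

For odd $p$, only groups of Lie type have outer automorphisms of order $p$. If $p$ divides the order of the group of outer diagonal automorphisms, or if $p=3$ and the type is $D_4$ or ${}^3D_4$, the Sylow subgroups are nonabelian except in cases B and C below [GLS, §§2.5, 4.10]. This leaves four cases.

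**Case A: $H/Z$ is $\mathrm{PSL}_2(p^n)$, $\mathrm{PSU}_3(p^n)$, or ${}^2G_2(3^n)$ with $p=3$, where $n\ge2$.**

These groups have simple modules of dimension $p$, $p^3$ and $27$ respectively. These are not Steinberg modules, so they lie in the principal block. This contradicts (O3).

**Case B: $p=3$ and $H/Z=\mathrm{PSL}_3(q)$, with $(q-1)_3=3$.**

The number $q^2+q+1$ of projective points is divisible by $3$. So the irreducible character of degree $q^2+q$ has a trivial modular constituent. It therefore lies in $B$ and has a nontrivial modular constituent of smaller degree. But $q^2+q$ is the least degree of a nontrivial irreducible character of $H/Z$ [SF]. So that constituent does not lift, contradicting (O3).

**Case C: $p=2$ and $H/Z=\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod8$; or $p=3$ and $H/Z=\mathrm{PSU}_3(q)$ with $(q+1)_3=3$.**

Here $|\Gamma|=p$ and $Q/Z\cong C_p\times C_p$. The pair $(E,E\rtimes\Gamma)$ is $(C_3,S_3)$ or $(Q_8,\mathrm{SL}_2(3))$ respectively, and $E$ acts freely on the nontrivial elements of $Q/Z$.

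If $R\le Q$ and $R\not\le Z$, then $C_{L_0}(R)$ is a $p$-group, so $C_H(R)$ is $p$-nilpotent. By (O1), the indecomposable $k[H\times Q]$-module $Bj'$ is relatively $\Delta Z$-projective. Since $\Delta Z$ acts trivially, it is projective for $(H\times Q)/\Delta Z$. So it is the projective cover, for this group, of a simple $B$-module $W$ with $j'W\ne0$.

Apply Lemma 5.1 to $iB^Qi$. The class of $Bj$ is $\Gamma$-stable and differs from that of $Bj'$. As $|\Gamma|=p$, the module $Bj'$ must also be $\Gamma$-stable. Hence $W$ is $\Gamma$-stable. It is nontrivial because $j'$ has augmentation $0$. For $p=2$ this contradicts (O3).

For $p=3$, (O3) shows that there is just one nontrivial $\Gamma$-stable simple module $W$, and that $\dim jW=2$. By [Ge], the unipotent character $\chi$ of degree $q^2-q$ lies in $B$ and is irreducible modulo $3$. So its reduction is $W$.

We may take $\Sigma$ to be induced by monomial unitary matrices. It then stabilizes the Hall $3'$-subgroup $A\cong C_n\times C_n$ of the diagonal torus, where $n=(q+1)/3$. The group $A$ has $3(n-1)$ elements with exactly two equal eigenvalues, on which $\chi$ takes the value $1-q$. It has $(n-1)(n-2)$ elements with distinct eigenvalues, on which $\chi$ takes the value $2$ [SF]. Hence
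$$\dim\varepsilon_AW=\frac{(3n-1)(3n-2)-3(n-1)(3n-2)+2(n-1)(n-2)}{n^2}=2.$$
By (O2), $iW=jW$. So $j'W=0$, a contradiction.

**Case D: $p$ is odd, $Q$ is abelian, and $H$ is simple of Lie type with parameter $q=q_0^p$ prime to $p$.** In this case $p$ does not divide the order of the centre of the simply connected group.

Let $d$ be the order of $q$ modulo $p$. Then $Q$ is homocyclic of exponent $(q^d-1)_p$ [GLS, 4.10.2]. This exponent is at least $p^2$, because $q=q_0^p$. Let $\mathsf B$ be a Borel subgroup of $H$. We first prove:

**(6.1)** If $R\le Q$ and $Q/R$ has exponent at least $p^2$, then $k[H/\mathsf B]$ has no nonzero relatively $R$-projective summand in the block $B$.

Suppose $Y$ is such a summand. Take $\mathcal O$ to be the ring of Witt vectors of $k$. The trivial source modules $Y$ and $M_1$ lift to $\mathcal O$. Under the lifted Morita equivalence, the lift of $Y$ corresponds to an $\mathcal OL_0$-lattice $Y'$ lifting $jY$.

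The restriction $Y'|_Q$ is a nonzero permutation lattice whose point stabilizers are $H$-conjugate into $R$. By Burnside's fusion theorem, they are $N_H(Q)$-conjugate into $R$. So some irreducible constituent of $Y'$ lies over a linear character $\lambda$ of $Q$ of order $p^2$.

Let $\tau$ be the Galois automorphism that fixes $p'$-roots of unity and raises $p$-power roots of unity to the power $1+p$. Since $E$ is a $p'$-group, $\lambda^{1+p}$ is not $E$-conjugate to $\lambda$. Thus $\tau$ moves that constituent. The Morita equivalence is defined over the unramified ring $\mathcal O$, so it commutes with $\tau$. Hence $\tau$ moves a constituent of $1_{\mathsf B}^H$.

However, the constituents of $1_{\mathsf B}^H$ take values in fields of $2$-power degree over $\mathbb Q$ ([BC], [GP, 9.3.5]), while $\tau$ acts with odd order. This proves (6.1).

In the simply connected group, a maximal torus of a Borel subgroup is a direct product of cyclic groups of orders $q^a-1$. So a Sylow $p$-subgroup $R$ of $\mathsf B$, chosen inside $Q$, is trivial or homocyclic of the same exponent as $Q$. If $R\ne Q$, then $Q/R$ has exponent at least $p^2$, and the nonzero module $bk[H/\mathsf B]$ contradicts (6.1). Hence $\mathsf B=A\rtimes Q$, where $A=O_{p'}(\mathsf B)$. By the Frattini argument we may assume that $\Sigma$ normalizes $\mathsf B$. Choose $i$ as in (O2).

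If $\Omega_1(Q)\le R\le Q$, then a $p'$-automorphism of $Q$ centralizing $R$ is trivial. So $C_H(R)$ is $p$-nilpotent by Burnside's transfer theorem. By (O1), $Bj'$ has a vertex $\Delta R$ with $\Omega_1(Q)\not\le R$. As $Q$ is homocyclic, $Q/R$ has the same exponent as $Q$. Now $Bj'\otimes_{kQ}k$ is a nonzero relatively $R$-projective summand of
$$kH\varepsilon_A\otimes_{kQ}k=k[H/\mathsf B].$$
This contradicts (6.1). ∎

**Proof of Theorem 2(iii).** By Theorem 1 we may assume $G=HP$ and prove (c). We use induction on the number of nonabelian composition factors of $H$ of order divisible by $p$. Factoring out $O_{p'}(H)$ does not change the source algebras of the principal blocks, so assume $O_{p'}(H)=1$.

If $H$ has no components, then $O_p(H)$ contains its centralizer in $H$. By uniqueness of models, $H\cong L_0$. Then $G$ is $p$-solvable and (c) holds.

Otherwise, let $H_0=H_1\cdots H_n$ be the product of the components of $H$. Each $H_m$ with $m\ge1$ has order divisible by $p$, and its centre is a $p$-group. The principal blocks of $H_0,H_1,\dots,H_n$ are inertial by [P11, Theorem 3.13]. Put $Q_m=P\cap H_m$.

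Apply Proposition 6.2 to one component in each $P$-orbit. We obtain primitive idempotents $j_m\in(kH_m)^{Q_m}$, for $1\le m\le n$, that have augmentation $1$ and are permuted by $P$. Their product $j_0$ is $P$-fixed and has augmentation $1$.

We check that $j_0$ is primitive in $(kH_0)^{Q_0}$. We have $j_mkH_mj_m\cong k[Q_m\rtimes E_m]$, where $E_m$ is a $p'$-group acting faithfully. Hence
$$j_0kH_0j_0\cong k\Big[\Big(\prod_{m=1}^nQ_m\rtimes E_m\Big)\Big/Z_0\Big],$$
where the central $p$-group $Z_0$ is the kernel of $H_1\times\dots\times H_n\to H_0$. By coprime action, $\prod E_m$ is still faithful on $Q_0=(\prod Q_m)/Z_0$. So the algebra of $Q_0$-fixed points is local, as in Lemma 3.4.

Lemma 6.1 and Theorem 1 now apply to $H_0\trianglelefteq G$. They give a $G/H_0$-graded basic equivalence with a group algebra $kG^*$, where the kernel of $G^*\to G/H_0$ is $p$-solvable. The trivial $G$-module corresponds to a one-dimensional module, since this is so on the identity components. After twisting by a linear character of $G^*$, the trivial modules correspond.

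Let $H^*$ be the preimage of $H/H_0$ in $G^*$. The principal blocks of $G$ and $G^*$ are basic Morita equivalent, and so are those of $H$ and $H^*$. In particular, the principal block of $H^*$ is inertial. The quotient $G^*/H^*$ is a $p$-group, and $H^*$ has fewer nonabelian composition factors of order divisible by $p$ than $H$. Induction completes the proof. ∎

## 7. Proof of Theorem 3

We use the following theorem of Watanabe [W]. Suppose a block over $k$ has abelian defect group $P$, and let $R$ be the subgroup of $P$ fixed by the inertial quotient. Then $\operatorname{Br}_R$ induces an isomorphism from the centre of the block onto the centre of the corresponding block of the centralizer of $R$.

Let $P$ be abelian. Then $L_P=P\rtimes E$. By Lemma 3.1, $E$ is the inertial quotient of $kHPb$. Put $R=C_P(E)$. Since $[P,E]\le Q$, we have $P=QR$, and so $K_P=K_Q\Delta R$. The group $R$ centralizes $\hat L_0$.

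Watanabe's isomorphism
$$Z(kHPb)\longrightarrow Z(kC_{HP}(R)e_R),\qquad z\longmapsto\operatorname{Br}_R(z)e_R,$$
preserves the $\Gamma$-gradings. For $u\in R$, let $\zeta(u)$ be the preimage of $ue_R$. Then $u\mapsto u\zeta(u)^{-1}$ is a homomorphism $R\to B^\times$ that induces the conjugation action of $R$ on $B$. In particular $Z(B)\subseteq Z(kHPb)$.

Let $M$ be as in Proposition 4.1. Let $(u,u)\in\Delta R$ act on $M$ as left multiplication by $u\zeta(u)^{-1}$. This extends $M$ to $K_P$, provided that it agrees with the given action on $\Delta(R\cap Q)$. So we must show that $\zeta(v)m=mv$ for $v\in R\cap Q$ and $m\in M$.

Since $v$ is central in $C$, there is $z\in Z(B)$ with $zm=mv$ for all $m$. Under the isomorphism $jBj\cong\operatorname{End}_k(V)\otimes C$ given by $jM\cong V\otimes C$, we have
$$zj=1\otimes v,\qquad vj=v\otimes v.$$
The Brauer quotient $\operatorname{End}_k(V)(\langle v\rangle)$ is a matrix algebra. The image of $v$ in it is central and of $p$-power order, so it equals $1$. Therefore
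$$(\operatorname{Br}_{\langle v\rangle}(z)-v)\operatorname{Br}_{\langle v\rangle}(j)=0.$$

The block $kC_H(v)e_{\langle v\rangle}$ has defect group $Q$, and $\operatorname{Br}_{\langle v\rangle}(j)$ has a source idempotent of this block as a summand. So $\operatorname{Br}_{\langle v\rangle}(j)$ generates the block as a two-sided ideal. As $\operatorname{Br}_{\langle v\rangle}(z)-v$ is central in $kC_H(v)$, it annihilates $e_{\langle v\rangle}$. Applying $\operatorname{Br}_R$ gives $\operatorname{Br}_R(z)e_R=ve_R$. Thus $z=\zeta(v)$, as required.

So $M$ extends to $K_P$, and by (4.1) it extends to $K$. This gives the graded Morita equivalence with $k_\alpha L$. Composing with (L3) and the Fong–Reynolds equivalence gives the one with $kN_G(Q)b'$. ∎
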